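\documentclass[reqno,english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Sa}{\mathcal{S}_a}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title[A sharp threshold for global existence]{Extremal values and a sharp threshold for global existence of Sobolev critical Schr\"odinger equations with mixed nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper is concerned with the Cauchy problem
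\begin{equation*}
\begin{cases}
i\psi_t+\Delta\psi+\mu|\psi|^{q-2}\psi+|\psi|^{2^*-2}\psi=0\quad\text{in }\bbr\times\bbr^N,\\
\psi(0)=\psi_0\in H^1(\bbr^N),\quad\|\psi_0\|_2^2=a,
\end{cases}
\end{equation*}
where $N\geq3$, $2<q<2+\frac4N$, $a,\mu>0$ and $2^*=\frac{2N}{N-2}$. For small $\mu$, Soave proved finite time blow-up on one side of the $L^2$-Pohozaev manifold below the mountain-pass level, and left open whether the solutions on the other side are global. We prove that they are, for all such data if $N\geq4$ and for the radial ones if $N=3$. The resulting dichotomy holds for every $\mu$ up to, and even beyond, the extremal value $\mu_a^*$ introduced by Liu and Wu, and its energy threshold cannot be raised. In the same range the set of ground states is orbitally stable for all $N\geq3$. For arbitrary $a,\mu>0$ and $N\geq4$, we also prove that a connected component of a sublevel set of the energy at fixed mass generates only global solutions if and only if it is bounded.

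\vspace{3mm}\noindent{\bf Keywords:} Schr\"odinger equation, Critical exponent, Extremal value, Global existence, Blow-up, Orbital stability.

\vspace{3mm}\noindent{\bf AMS} Subject Classification 2020: 35Q55; 35B33; 35B35; 35B44.
\end{abstract}

\maketitle

\section{Introduction}
Schr\"odinger equations with two power nonlinearities arise in nonlinear optics and in the theory of Bose--Einstein condensates, and their systematic study goes back to Tao, Visan and Zhang \cite{TVZ}. We are interested in the case in which both powers are focusing, the lower one is $L^2$-subcritical and the higher one is Sobolev critical:
\begin{equation}\label{nls}
i\psi_t+\Delta\psi+\mu|\psi|^{q-2}\psi+|\psi|^{2^*-2}\psi=0,\qquad\psi(0)=\psi_0\in H^1(\bbr^N),
\end{equation}
where $N\geq3$, $2<q<2+\frac4N$ and $\mu>0$. By \cite{TVZ} (see also \cite{Caz,JJLV}), this problem has a unique maximal solution $\psi\in C((-T_-,T_+),H^1(\bbr^N))$ such that $\psi$ and $\nabla\psi$ have finite Strichartz norms on compact time intervals. It conserves the mass $\|\psi\|_2^2$ and the energy $\Psi_\mu(\psi)$, where
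\begin{equation*}
\Psi_\mu(u)=\frac12\|\nabla u\|_2^2-\frac\mu q\|u\|_q^q-\frac1{2^*}\|u\|_{2^*}^{2^*}.
\end{equation*}
Because of the critical power, the local theory does not control the existence time by $\|\psi_0\|_{H^1}$. Hence it does not turn a uniform bound in $H^1(\bbr^N)$ into global existence.

\vskip0.12in

The dynamics of \eqref{nls} is organized by the standing waves $e^{-i\lambda t}u(x)$. At mass $a>0$, their profiles solve
\begin{equation}\label{stat}
-\Delta u=\lambda u+\mu|u|^{q-2}u+|u|^{2^*-2}u,\qquad u\in\Sa=\{u\in H^1(\bbr^N)\mid\|u\|_2^2=a\}.
\end{equation}
A solution of \eqref{stat} of least energy is called a ground state. All solutions lie on the $L^2$-Pohozaev manifold $\cP_{a,\mu}=\{u\in\Sa\mid P_\mu(u)=0\}$ (cf. \cite{Soave2}), where
\begin{equation*}
P_\mu(u)=\|\nabla u\|_2^2-\mu\gamma_q\|u\|_q^q-\|u\|_{2^*}^{2^*},\qquad\gamma_q=\frac{N(q-2)}{2q}.
\end{equation*}
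Let $(u)_s=s^{\frac N2}u(sx)$, and let $\Phi_{\mu,u}(s)=\Psi_\mu((u)_s)$ be the fibering map of $u$. We write $\cP^+_{a,\mu}$, $\cP^0_{a,\mu}$ and $\cP^-_{a,\mu}$ for the parts of $\cP_{a,\mu}$ on which $\Phi''_{\mu,u}(1)$ is positive, zero and negative, and we put
\begin{equation*}
m^\pm(a,\mu)=\inf_{u\in\cP^\pm_{a,\mu}}\Psi_\mu(u).
\end{equation*}
In this notation, the blow-up criterion of Soave \cite{Soave2} reads as follows.

\begin{theorem}\label{thmS}
There is an explicit $c_{N,q}>0$ such that, if $\mu a^{\frac{q-q\gamma_q}{2}}<c_{N,q}$, then $\Phi_{\mu,u}$ has a unique global maximum point $t_\mu(u)$ for every $u\in\Sa$. If moreover $\psi_0\in\Sa$, $\Psi_\mu(\psi_0)<m^-(a,\mu)$, $t_\mu(\psi_0)<1$ and $|x|\psi_0\in L^2(\bbr^N)$, then the solution of \eqref{nls} blows up in finite time.
\end{theorem}

When $2^*$ is replaced by an exponent in $(2+\frac4N,2^*)$, Soave \cite[Theorem~1.13]{Soave1} also proved that the opposite inequality $t_\mu(\psi_0)>1$ gives global existence. At the end of the introduction of \cite{Soave2}, he points out that he cannot obtain this half in the critical case, for lack of a blow-up alternative. This leaves the following question:
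\begin{enumerate}
\item[$(Q_1)$]\quad{\bf Is the solution of \eqref{nls} global if $\Psi_\mu(\psi_0)<m^-(a,\mu)$ and $t_\mu(\psi_0)>1$?}
\end{enumerate}
The closest result that we know is due to Jeanjean, Jendrej, Le and Visciglia \cite{JJLV}. It concerns the bottom of the region in $(Q_1)$.

\begin{theorem}\label{thmJ}
If $\mu a^{\frac{q-q\gamma_q}{2}}$ is below an explicit constant, then the set of ground states of \eqref{stat} is compact up to translations and orbitally stable. In particular, solutions of \eqref{nls} that start sufficiently close to this set are global.
\end{theorem}

\begin{remark}
Sharp thresholds are known for several equations in which the lower power is at least $L^2$-critical; see \cite{AIKN,AMMZ,CMZ,MXZ} and the references therein. There the energy is positive on the good region, and the solutions in it scatter. The region in $(Q_1)$ contains standing waves of negative energy, so scattering fails in it.
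\end{remark}

The constants in Theorems~\ref{thmS} and \ref{thmJ} come from applying the Gagliardo--Nirenberg and Sobolev inequalities separately. For the stationary problem, a mountain-pass solution at the level $m^-(a,\mu)$ was found under such a restriction in \cite{JL,WW}. Liu and Wu \cite{LW} then replaced the restriction by an intrinsic one. Set
\begin{equation*}
\alpha=q\gamma_q\in(0,2),\qquad\omega=\frac{2-\alpha}{2^*-\alpha}\in(0,1),
\end{equation*}
and, for $u\in\Sa$,
\begin{equation}\label{quot}
\sigma(u)=\left(\frac{\omega\|\nabla u\|_2^2}{\|u\|_{2^*}^{2^*}}\right)^{\frac1{2^*-2}},\qquad
\mu(u)=\frac{(1-\omega)\sigma(u)^{2-\alpha}\|\nabla u\|_2^2}{\gamma_q\|u\|_q^q}.
\end{equation}
The number $\mu_a^*=\inf_{u\in\Sa}\mu(u)$ is the {\it extremal value} of the $L^2$-Pohozaev manifold. It is positive and strictly larger than the two bounds on $\mu$ above. Liu and Wu proved that \eqref{stat} has a ground state and a mountain-pass solution for $0<\mu\leq\mu_a^*$. They did not consider the Cauchy problem, and one is led to a second question:
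\begin{enumerate}
\item[$(Q_2)$]\quad{\bf Do the dichotomy and the stability of ground states persist up to the extremal value, where the manifold may degenerate?}
\end{enumerate}

\vskip0.12in

We answer both questions. For every $\mu>0$ and $u\in\Sa$, let $t_\mu(u)$ be the unique point at which $\Phi_{\mu,u}$ attains its maximum over $[\sigma(u),\infty)$; see Proposition~\ref{fiber}. In the setting of Theorem~\ref{thmS} this is the same point as before. A set $\cG$ is orbitally stable if, for every $\ve>0$, all $\psi_0\in H^1(\bbr^N)$ sufficiently close to $\cG$ generate global solutions that stay within distance $\ve$ of $\cG$ in $H^1(\bbr^N)$.

\begin{theorem}\label{main}
Let $N\geq3$, $2<q<2+\frac4N$ and $a>0$. There exists $\bar\mu_a>\mu_a^*$ such that the following holds for $0<\mu<\bar\mu_a$. We have $m^+(a,\mu)<m^-(a,\mu)$, and $t_\mu(\psi_0)\neq1$ whenever $\psi_0\in\Sa$ and $\Psi_\mu(\psi_0)<m^-(a,\mu)$. For such $\psi_0$:
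\begin{itemize}
\item[$(a)$] If $t_\mu(\psi_0)>1$, and $\psi_0$ is radial in the case $N=3$, then the solution of \eqref{nls} is global and bounded in $H^1(\bbr^N)$.
\item[$(b)$] If $t_\mu(\psi_0)<1$, and $\psi_0$ is radial or $|x|\psi_0\in L^2(\bbr^N)$, then $T_\pm<\infty$.
\end{itemize}
Moreover:
\begin{itemize}
\item[$(c)$] For every $c>m^-(a,\mu)$ there is a radial $\psi_0\in\Sa\cap C_c^\infty(\bbr^N)$ with $\Psi_\mu(\psi_0)<c$, $t_\mu(\psi_0)>1$ and $T_+<\infty$.
\item[$(d)$] The set of ground states of \eqref{stat} is nonempty, compact up to translations and orbitally stable. Every $u\in\cP^-_{a,\mu}$ with $\Psi_\mu(u)=m^-(a,\mu)$ is a limit in $H^1(\bbr^N)$ of data that blow up in finite time.
\end{itemize}
\end{theorem}

By $(c)$, the level $m^-(a,\mu)$ is the exact threshold in $(a)$. The global existence and the stability come from a principle that needs no restriction on $a$ and $\mu$.

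\begin{definition}
Let $\Sa^c=\{u\in\Sa\mid\Psi_\mu(u)<c\}$. A potential well of level $c$ is a nonempty set $\cW\subset\Sa^c$ which is bounded in $H^1(\bbr^N)$ and is both open and closed in $\Sa^c$.
\end{definition}

Since $\Sa$ is locally path connected, every bounded connected component of $\Sa^c$ is a potential well.

\begin{theorem}\label{wells}
Let $N\geq3$, $2<q<2+\frac4N$, $a,\mu>0$ and $c\in\bbr$.
\begin{itemize}
\item[$(a)$] If $\psi_0$ belongs to a potential well $\cW$, and is radial in the case $N=3$, then the solution of \eqref{nls} is global and stays in $\cW$.
\item[$(b)$] The set $\cG_\cW$ of minimizers of $\Psi_\mu$ on a potential well $\cW$ is nonempty, compact up to translations and orbitally stable. It consists of solutions of \eqref{stat}.
\item[$(c)$] Every unbounded connected component of $\Sa^c$ contains data that blow up in finite time.
\end{itemize}
In particular, for $N\geq4$, a connected component of $\Sa^c$ generates only global solutions if and only if it is bounded.
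\end{theorem}

For $N=3$, the radial assumption in the two parts $(a)$ is inherited from the theorem of Kenig and Merle, quoted in Lemma~\ref{known}$(a)$, and is used nowhere else. We do not remove it here. The stability statements need no symmetry in any dimension. The proof of Theorem~\ref{wells}$(a)$ works without change for all $\mu\in\bbr$ and $2<q<2^*$.

\vskip0.12in

The proof of Theorem~\ref{main} starts from the idea of \cite{LW}, which in turn builds on \cite{AS,Il}. The wall $\{t_\mu=1\}$ between the two regimes coincides with $\cP^-_{a,\mu}$ for $\mu<\mu_a^*$. From $\mu_a^*$ on it may acquire a second, degenerate part, and a solution could cross the wall there at a lower energy. Liu and Wu observed that a degenerate minimizer at $\mu=\mu_a^*$ would satisfy two incompatible Euler--Lagrange equations. We need their argument for sequences, since the infimum defining $\mu_a^*$ is not known to be attained in all dimensions. In this form it gives a uniform energy gap, which survives a perturbation of $\mu$. Consequently the region in $(Q_1)$ is a potential well, in the spirit of Payne and Sattinger \cite{PS}, for all $\mu<\bar\mu_a$.

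\vskip0.12in

The second step replaces the missing blow-up alternative. A bounded solution with $T_+<\infty$ splits near $T_+$ into a fixed function and a concentrating remainder, as in the work of Duyckaerts, Kenig and Merle \cite{DKM} on waves. We vary the amplitude of the remainder and use the boundedness of the well. This shows that the remainder lies strictly below the ground state of the equation with $\mu=0$, however large the gradient of the whole solution is. The theorems of Kenig and Merle \cite{KM}, Killip and Visan \cite{KV} and Dodson \cite{Do} then continue the solution. The comparison with the case $\mu=0$ on short intervals goes back to \cite{TVZ,Zh}, and a related separation of Euclidean profiles from a background is used on the torus in \cite{ChW}. Part $(c)$ of Theorem~\ref{main} adapts the quadratic phase argument of Duyckaerts and Roudenko \cite{DR}. The level $m^-(a,\mu)$ itself is not treated here.

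\vskip0.12in

{\bf Open question:}\quad What are the possible dynamics of \eqref{nls} when $\Psi_\mu(\psi_0)=m^-(a,\mu)$?

\vskip0.12in

{\bf Notations.}\quad Functions are complex valued unless stated otherwise. We abbreviate
\begin{equation*}
K(u)=\|\nabla u\|_2^2,\quad Q(u)=\|u\|_q^q,\quad R(u)=\|u\|_{2^*}^{2^*},\quad\Pi(u)=\frac{\sqrt a\,u}{\|u\|_2}.
\end{equation*}
The best Sobolev constant is $S$, so that $SR^{2/2^*}\leq K$. On $\Sa$, the Gagliardo--Nirenberg inequality reads $Q\leq CK^{\alpha/2}$. Constants may depend on $N,q,a$ and locally uniformly on $\mu$, and $x\lesssim y$ stands for $x\leq Cy$.

\section{Extremal values}
For $u\in\Sa$, let $h_u(s)=s^{2-\alpha}K(u)-s^{2^*-\alpha}R(u)$. Then
\begin{equation}\label{der}
s\Phi_{\mu,u}'(s)=P_\mu((u)_s)=s^\alpha\big(h_u(s)-\mu\gamma_qQ(u)\big).
\end{equation}
The function $h_u$ increases strictly on $(0,\sigma(u)]$ and decreases strictly to $-\infty$ on $[\sigma(u),\infty)$. Its maximum is $\mu(u)\gamma_qQ(u)$. We divide $\Sa$ into
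\begin{equation*}
\cA_\mu=\{t_\mu>1\},\qquad\Gamma_\mu=\{t_\mu=1\},\qquad\cB_\mu=\{t_\mu<1\}.
\end{equation*}

\begin{proposition}\label{fiber}
Let $\mu>0$ and $u\in\Sa$. Then $t_\mu(u)$ is well defined, $t_\mu((u)_s)=t_\mu(u)/s$, and $\Phi_{\mu,u}'<0$ on $(t_\mu(u),\infty)$. Moreover:
\begin{itemize}
\item[$(a)$] If $\mu<\mu(u)$, then $t_\mu(u)>\sigma(u)$ and $(u)_{t_\mu(u)}\in\cP^-_{a,\mu}$. If $\mu\geq\mu(u)$, then $t_\mu(u)=\sigma(u)$.
\item[$(b)$] The sets $\cA_\mu=\{\sigma>1\}\cup\{P_\mu>0\}$ and $\cB_\mu=\{\sigma<1\}\cap\{P_\mu<0\}$ are open in $\Sa$, and
\begin{equation*}
\Gamma_\mu=\cP^-_{a,\mu}\cup\{\sigma=1,\ P_\mu\leq0\}.
\end{equation*}
\end{itemize}
\end{proposition}
\begin{proof}
If $\mu<\mu(u)$, then by \eqref{der} the derivative $\Phi_{\mu,u}'$ changes sign exactly once on $[\sigma(u),\infty)$, from positive to negative. Otherwise it is negative on $(\sigma(u),\infty)$. Next, $\sigma((u)_s)=\sigma(u)/s$. On $\cP_{a,\mu}$ we have $\Phi''_{\mu,u}(1)=h_u'(1)$, which has the sign of $\sigma(u)-1$. All the assertions follow from these facts.
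\end{proof}

\begin{lemma}\label{basic}
Let $\mu>0$.
\begin{itemize}
\item[$(a)$] On $\cA_\mu\cup\Gamma_\mu$ we have $R\leq K$ and $\Psi_\mu\geq\frac1NK-CK^{\alpha/2}$. On $\{\sigma\leq1\}$ we have $K\gtrsim1$.
\item[$(b)$] On $\Sa$ we have $P_\mu\leq2^*\Psi_\mu-\frac{1}{N-2}K+C$.
\item[$(c)$] $\cP^-_{a,\mu}\neq\emptyset$ and $m^-(a,\mu)$ is finite.
\end{itemize}
\end{lemma}
\begin{proof}
$(a)$\quad On $\cA_\mu\cup\Gamma_\mu$, either $P_\mu\geq0$ or $R\leq\omega K$. So $R\leq K$, and the lower bound for $\Psi_\mu$ follows. If $\sigma\leq1$, then $\omega K\leq R\lesssim K^{2^*/2}$.

$(b)$\quad Use $P_\mu=2^*\Psi_\mu-\frac2{N-2}K+\frac{\mu(2^*-\alpha)}{q}Q$ and $\alpha<2$.

$(c)$\quad Take $\varphi,\chi\in\Sa\cap C_c^\infty(\bbr^N)$ supported inside and outside the unit ball, respectively. Put $u_n=\Pi\big(n^{\frac{N-2}2}\varphi(n\,\cdot)+(\chi)_{1/n}\big)$. Then $K(u_n)\to K(\varphi)$, $R(u_n)\to R(\varphi)$ and $Q(u_n)\to0$. Thus $\mu(u_n)\to\infty$, and Proposition~\ref{fiber}$(a)$ applies for large $n$. Finiteness follows from $(a)$.
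\end{proof}

Let $\cM_a=\{u\in\Sa\mid\sigma(u)=1\}$. This set does not depend on $\mu$, it is contained in $\cA_\mu\cup\Gamma_\mu$, and
\begin{equation}\label{onM}
P_\mu(u)=(1-\omega)K(u)\Big(1-\frac{\mu}{\mu(u)}\Big)\qquad\text{for }u\in\cM_a.
\end{equation}
The energy gap that we need is the following property of $\mu$:
\begin{equation}\label{gap}
\exists\,\eta>0:\quad\Psi_\mu(u)\geq m^-(a,\mu)+\eta\quad\text{for all }u\in\cM_a\text{ with }P_\mu(u)\leq\eta.
\end{equation}

\begin{proposition}\label{gapstar}
The property \eqref{gap} holds for $0<\mu\leq\mu_a^*$.
\end{proposition}
\begin{proof}
If $\mu<\mu_a^*$, then $\inf_{\cM_a}P_\mu>0$ by \eqref{onM} and Lemma~\ref{basic}$(a)$, and there is nothing to prove. Let $\mu=\mu_a^*$ and $\hat m=\inf_{\Gamma_\mu}\Psi_\mu$. It suffices to prove \eqref{gap} with $\hat m$ in place of $m^-(a,\mu)$, because Proposition~\ref{fiber}$(b)$ then gives $\hat m=m^-(a,\mu)$. Suppose that this fails. Since $P_\mu\geq0$ on $\cM_a$, there are $u_n\in\cM_a$ with
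\begin{equation*}
P_\mu(u_n)\to0,\qquad\limsup_{n\to\infty}\Psi_\mu(u_n)\leq\hat m.
\end{equation*}
By Lemma~\ref{basic}$(a)$, along a subsequence the triples $v(u_n)=(K(u_n),Q(u_n),R(u_n))$ converge to some $v_0=(K_0,Q_0,R_0)$ with
\begin{equation}\label{vzero}
K_0>0,\qquad R_0=\omega K_0,\qquad\mu\gamma_qQ_0=(1-\omega)K_0.
\end{equation}

\vskip0.06in

{\bf Step 1.}\quad We derive two inequalities near $v_0$.

The objects $\sigma(u)$, $\mu(u)$, $t_\mu(u)$, $h_u$ and $\Phi_{\mu,u}$ depend on $u$ only through $v(u)$. We therefore regard them as defined for all $v\in(0,\infty)^3$. Put
\begin{equation*}
F(v)=\Phi_{\mu,v}(\sigma(v)),\qquad E(v)=\Phi_{\mu,v}(t_\mu(v)).
\end{equation*}
The functions $\sigma(v)$, $\mu(v)$ and $F(v)$ are smooth, while $t_\mu(v)$ and $E(v)$ are continuous. Let $\mathcal T$ be the closure of $v(\Sa)$ in $(0,\infty)^3$. On $\mathcal T$ we have $\mu(v)\geq\mu_a^*$ and $E(v)\geq\hat m$. At $v_0$ we have $\mu(v_0)=\mu_a^*$, $t_\mu(v_0)=\sigma(v_0)=1$ and $F(v_0)\leq\hat m$.

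For $v\in\mathcal T$ near $v_0$, \eqref{der} gives $0\leq\Phi'_{\mu,v}\lesssim\mu(v)-\mu_a^*$ on $[\sigma(v),t_\mu(v)]$. Hence
\begin{equation*}
E(v)-F(v)\lesssim\big(t_\mu(v)-\sigma(v)\big)\big(\mu(v)-\mu_a^*\big)=o(|v-v_0|).
\end{equation*}
Consequently, as $v\to v_0$ in $\mathcal T$,
\begin{equation}\label{twoineq}
\mu(v)\geq\mu(v_0)\qquad\text{and}\qquad F(v)\geq F(v_0)+o(|v-v_0|).
\end{equation}
Since $\Phi'_{\mu,v_0}(1)=0$, we have $\nabla F(v_0)=(\frac12,-\frac\mu q,-\frac1{2^*})$. By \eqref{quot} and \eqref{vzero}, $\nabla\mu(v_0)$ is a positive multiple of $(1,-\mu\gamma_q,-1)$.

\vskip0.06in

{\bf Step 2.}\quad We show that a nonzero weak limit solves two incompatible equations.

Replace $u_n$ by the Schwarz symmetrization of $|u_n|$. This preserves the mass, $Q$ and $R$, and does not increase $K$. As $\mu(v)$ is strictly increasing in $K$ and cannot drop below $\mu_a^*=\mu(v_0)$, we still have $v(u_n)\to v_0$. Along a subsequence, $u_n\rightharpoonup u\geq0$ in $H^1(\bbr^N)$, and $u_n\to u$ in $L^q(\bbr^N)$ by Strauss's lemma \cite{St}. Thus $Q(u)=Q_0>0$.

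Fix a real $\varphi\in C_c^\infty(\bbr^N)$ and put $\theta=a^{-1}\int u\varphi$. Expand $v(\Pi(u_n+\ve\varphi))$ to first order in $\ve$; the remainder is $O(\ve^2)$ uniformly in $n$. Letting $n\to\infty$ along a subsequence, we obtain for each small $\ve\in\bbr$ a point $v_\ve=v_0+\ve\xi+O(\ve^2)$ of $\mathcal T$, where
\begin{equation*}
\xi=\Big(2\int\nabla u\cdot\nabla\varphi-2\theta K_0,\ \ q\int u^{q-1}\varphi-q\theta Q_0,\ \ 2^*\int u^{2^*-1}\varphi-2^*\theta R_0\Big).
\end{equation*}
Both signs of $\ve$ are allowed, so \eqref{twoineq} gives $\nabla F(v_0)\cdot\xi=\nabla\mu(v_0)\cdot\xi=0$. Since $\varphi$ is arbitrary, there are constants $\lambda_1,\lambda_2$ such that
\begin{align*}
-\Delta u&=\lambda_1u+\mu u^{q-1}+u^{2^*-1},\\
-2\Delta u&=\lambda_2u+\mu\alpha u^{q-1}+2^*u^{2^*-1}
\end{align*}
in the sense of distributions. Eliminating $\Delta u$, we find
\begin{equation*}
(2^*-2)u^{2^*-2}-\mu(2-\alpha)u^{q-2}=2\lambda_1-\lambda_2\quad\text{a.e. in }\{u>0\}.
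\end{equation*}
So $u$ takes finitely many values, up to a null set. The gradient of an $H^1$ function vanishes a.e. on each level set. Hence $u=0$, which contradicts $Q(u)>0$.
\end{proof}

\begin{proposition}\label{gapbar}
There is $\bar\mu_a>\mu_a^*$ such that \eqref{gap} holds for $0<\mu<\bar\mu_a$.
\end{proposition}
\begin{proof}
Let $m_*=m^-(a,\mu_a^*)$, and let $\eta$ be given by \eqref{gap} at $\mu_a^*$. Choose $w\in\cP^-_{a,\mu_a^*}$ with $\Psi_{\mu_a^*}(w)<m_*+\frac\eta4$. Then $\mu(w)>\mu_a^*$. For $\mu_a^*<\mu<\mu(w)$, Proposition~\ref{fiber} gives
\begin{equation*}
m^-(a,\mu)\leq\max_{s\geq\sigma(w)}\Phi_{\mu,w}(s)\leq\max_{s\geq\sigma(w)}\Phi_{\mu_a^*,w}(s)<m_*+\frac\eta4.
\end{equation*}
Suppose that $u\in\cM_a$ satisfies $P_\mu(u)\leq\frac\eta2$ and $\Psi_\mu(u)<m_*+\frac{3\eta}4$. By Lemma~\ref{basic}$(a)$, $Q(u)$ is bounded independently of $u$ and of $\mu$ near $\mu_a^*$. So, if $\mu-\mu_a^*$ is small enough, then $P_{\mu_a^*}(u)\leq\eta$ and $\Psi_{\mu_a^*}(u)<m_*+\eta$. This contradicts the choice of $\eta$. Hence \eqref{gap} holds for these $\mu$ with the constant $\frac\eta2$, and Proposition~\ref{gapstar} completes the proof.
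\end{proof}

\begin{proposition}\label{thewell}
Let $0<\mu<\bar\mu_a$. Then $\inf_{\Gamma_\mu}\Psi_\mu=m^-(a,\mu)$, and
\begin{equation*}
\cW_\mu=\{u\in\cA_\mu\mid\Psi_\mu(u)<m^-(a,\mu)\}
\end{equation*}
is a potential well of level $m^-(a,\mu)$.
\end{proposition}
\begin{proof}
The first assertion follows from \eqref{gap} and Proposition~\ref{fiber}$(b)$. So the sublevel set $\Sa^{m^-(a,\mu)}$ is covered by the disjoint open sets $\cA_\mu$ and $\cB_\mu$, and $\cW_\mu$ is open and closed in it. By Lemma~\ref{basic}$(a)$, $\cW_\mu$ is bounded. It remains to show that it is not empty.

Let $u_n\in\cP^-_{a,\mu}$ satisfy $\Psi_\mu(u_n)\to m^-(a,\mu)$. By Lemma~\ref{basic}$(a)$ we may assume that $K(u_n)$, $Q(u_n)$ and $R(u_n)$ converge, and that the first and the last limit are positive. Then $\sigma(u_n)\to\sigma_0\in(0,1]$, and $\Phi_{\mu,u_n}$ converges in $C^1_{loc}(0,\infty)$ to a function $\Phi_\infty$ with
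\begin{equation}\label{limfiber}
\Phi_\infty(1)=m^-(a,\mu),\qquad\Phi_\infty'>0\text{ on }(\sigma_0,1),\qquad\Phi_\infty'(1)=0,\qquad\Phi_\infty'<0\text{ on }(1,\infty).
\end{equation}
Here we used \eqref{der} for the limit. If $\sigma_0=1$, then the functions $(u_n)_{\sigma(u_n)}\in\cM_a$ violate \eqref{gap} for large $n$. Hence $\sigma_0<1$. For fixed $s\in(\sigma_0,1)$ we have $\Phi_\infty(s)<m^-(a,\mu)$, so $(u_n)_s\in\cW_\mu$ for large $n$.
\end{proof}

\section{The solutions of \eqref{nls} in a potential well}
In this section $a,\mu>0$ are arbitrary, $\cW$ is a potential well of level $c$, and $m_\cW=\inf_\cW\Psi_\mu$. We repeatedly use the following consequence of the definition:
\begin{equation}\label{path}
\text{a continuous path in }\Sa^c\text{ that meets }\cW\text{ is contained in }\cW.
\end{equation}
In particular, $\cW$ is invariant under translations.

\subsection{Concentration in a potential well}
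Let $u\in H^1(\bbr^N)$ and $v_n\rightharpoonup0$ in $H^1(\bbr^N)$, and suppose that $(K(v_n),Q(v_n),R(v_n))\to(k,l,r)$. By the Brezis--Lieb lemma \cite{BL},
\begin{equation}\label{split}
\Psi_\mu(xu+yv_n)\to\Psi_\mu(xu)+\frac{y^2}2k-\frac{\mu y^q}{q}l-\frac{y^{2^*}}{2^*}r
\end{equation}
for $x,y\geq0$. The mass and $K$ split in the same way. The convergence is locally uniform in $(x,y)$, because the functions on the left are locally equi-Lipschitz.

\begin{lemma}\label{bubble}
Let $u_n\in\cW$ satisfy $\Psi_\mu(u_n)\to c_0<c$ and $u_n\to u$ in $L^2(\bbr^N)$. Suppose that $K(u_n-u)\to k$ and $R(u_n-u)\to r$. Then $u\in\cW$ and
\begin{equation*}
\frac kN\leq\frac k2-\frac r{2^*}=c_0-\Psi_\mu(u)<\frac1NS^{\frac N2}.
\end{equation*}
\end{lemma}
\begin{proof}
Put $v_n=u_n-u$. Then $u\in\Sa$, $v_n\rightharpoonup0$ in $H^1(\bbr^N)$ and $Q(v_n)\to0$. Consider the paths $\zeta_n(t)=\Pi(u+tv_n)$, for which $\zeta_n(0)=u$ and $\zeta_n(1)=u_n$. By \eqref{split}, locally uniformly in $t\geq0$,
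\begin{equation}\label{zeta}
\Psi_\mu(\zeta_n(t))\to\Psi_\mu(u)+\frac{t^2}2k-\frac{t^{2^*}}{2^*}r=:f(t),\qquad K(\zeta_n(t))\to K(u)+t^2k.
\end{equation}
In particular, $f(1)=c_0<c$.

Suppose that $r>k$. Then $k>0$ by the Sobolev inequality, and $f$ decreases on $[1,\infty)$. For every $T>1$, \eqref{path} gives $\zeta_n(T)\in\cW$ for large $n$. By \eqref{zeta} this contradicts the boundedness of $\cW$. Hence $r\leq k$, which is the first inequality. Now $f$ is nondecreasing on $[0,1]$, so $u=\zeta_n(0)\in\cW$ by \eqref{path}.

It remains to show that $c-\Psi_\mu(u)\leq\frac1NS^{\frac N2}$. Otherwise there is $\varphi\in C_c^\infty(\bbr^N)\setminus\{0\}$ with
\begin{equation*}
\max_{t\geq0}\Big(\frac{t^2}2K(\varphi)-\frac{t^{2^*}}{2^*}R(\varphi)\Big)=\frac1N\Big(\frac{K(\varphi)}{\|\varphi\|_{2^*}^2}\Big)^{\frac N2}<c-\Psi_\mu(u).
\end{equation*}
Define $\zeta_n$ as before, now with $v_n=n^{\frac{N-2}2}\varphi(n\,\cdot)$. Then \eqref{zeta} holds with $k=K(\varphi)$ and $r=R(\varphi)$, and $\max f<c$. Since $\zeta_n(0)=u\in\cW$, we get $\zeta_n(T)\in\cW$ for every $T>0$ and all large $n$. Again this contradicts the boundedness of $\cW$.
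\end{proof}

\subsection{Global existence}
Put $\beta=\frac4{N-2}$ and $g(z)=|z|^\beta z$. For a time interval $J$, let
\begin{equation*}
Z(J)=L^{\frac{2(N+2)}{N-2}}(J\times\bbr^N),\quad X(J)=L^{\frac{2(N+2)}{N}}(J\times\bbr^N),\quad X'(J)=L^{\frac{2(N+2)}{N+4}}(J\times\bbr^N),
\end{equation*}
and $Y(J)=L^1(J,L^2(\bbr^N))+X'(J)$. H\"older's inequality gives
\begin{equation}\label{holder}
\big\||f_1|^\beta f_2\big\|_{X'}\leq\|f_1\|_Z^\beta\|f_2\|_X.
\end{equation}
If $i\phi_t+\Delta\phi=f$ on $J\ni t_0$, then the Strichartz and Sobolev inequalities (cf. \cite{Caz}) give
\begin{equation}\label{strich}
\|\nabla\phi\|_{L^\infty L^2}+\|\nabla\phi\|_X+\|\phi\|_Z\lesssim\|\nabla\phi(t_0)\|_2+\|\nabla f\|_Y.
\end{equation}
The same estimate holds without the gradients if the term $\|\phi\|_Z$ is dropped. We use the following known results on the equation
\begin{equation}\label{pure}
iw_t+\Delta w+g(w)=0.
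\end{equation}

\begin{lemma}\label{known}
Let $N\geq3$.
\begin{itemize}
\item[$(a)$] For every $\delta>0$ there is $L<\infty$ with the following property. If $K(w_0)<S^{\frac N2}$, $\Psi_0(w_0)\leq\frac1NS^{\frac N2}-\delta$, and $w_0$ is radial in the case $N=3$, then the solution of \eqref{pure} with datum $w_0$ is global and $\|w\|_{Z(\bbr)}\leq L$.
\item[$(b)$] There is $\delta_0>0$ such that, if $K(w_0)\leq\delta_0$, then the solution of \eqref{pure} with datum $w_0$ is global and $\|w\|_{Z(\bbr)}\leq1$.
\item[$(c)$] For all $\Lambda,\ve>0$ there is $\delta>0$ with the following property. Let $J\ni t_0$ be a compact interval, and let $\tilde w$ satisfy $\|\nabla\tilde w\|_{L^\infty(J,L^2)}+\|\tilde w\|_{Z(J)}\leq\Lambda$ and
\begin{equation*}
\|\nabla(i\tilde w_t+\Delta\tilde w+g(\tilde w))\|_{X'(J)}\leq\delta.
\end{equation*}
Then the solution $w$ of \eqref{pure} with $w(t_0)=\tilde w(t_0)$ exists on $J$, and $\|w-\tilde w\|_{Z(J)}\leq\ve$.
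\end{itemize}
\end{lemma}

Part $(a)$ is due to Kenig and Merle \cite{KM} for $N=3$, to Dodson \cite{Do} for $N=4$, and to Killip and Visan \cite{KV} for $N\geq5$. The uniformity of $L$ is a standard part of this theory; see \cite{Ke,KV,KV2}. Part $(b)$ is the small data theory of \cite{CW}, and $(c)$ is the stability theorem of \cite{TV}; see also \cite[Section~3]{KV2} for both.

\begin{proposition}\label{typeII}
Let $\psi$ solve \eqref{nls} with $T_+<\infty$ and $\sup_{0\leq t<T_+}\|\psi(t)\|_{H^1}<\infty$. Then $\psi(t)$ converges in $L^2(\bbr^N)$ to some $u\in H^1(\bbr^N)$ as $t\uparrow T_+$. Moreover, there is no sequence $t_n\uparrow T_+$ for which the solutions $w_n$ of \eqref{pure} with $w_n(t_n)=\psi(t_n)-u$ are global and bounded in $Z(\bbr)$ uniformly in $n$.
\end{proposition}
\begin{proof}
In this proof, constants may also depend on $T_+$ and on the $H^1$ bound of $\psi$. By the equation, $\psi_t$ is bounded in $H^{-1}(\bbr^N)$. Hence
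\begin{equation*}
\|\psi(t)-\psi(t')\|_2^2\leq\|\psi(t)-\psi(t')\|_{H^1}\|\psi(t)-\psi(t')\|_{H^{-1}}\lesssim|t-t'|,
\end{equation*}
which proves the first assertion.

\vskip0.06in

{\bf Step 1.}\quad We show that $\|\psi\|_{Z([t,T_+))}=\infty$ for every $t\in[0,T_+)$.

Let $G(\psi)=\mu|\psi|^{q-2}\psi+g(\psi)$. Since $0<q-2<\beta$,
\begin{equation}\label{point}
|G(\psi)|\lesssim(1+|\psi|^\beta)|\psi|,\qquad|\nabla G(\psi)|\lesssim(1+|\psi|^\beta)|\nabla\psi|.
\end{equation}
On a compact interval $J\subset[0,T_+)$, \eqref{holder} and \eqref{strich} therefore give
\begin{equation*}
\|\nabla\psi\|_{X(J)}\leq C+C\|\psi\|_{Z(J)}^\beta\|\nabla\psi\|_{X(J)},
\end{equation*}
and likewise for $\|\psi\|_{X(J)}$. Dividing $J$ into subintervals on which the $Z$ norm of $\psi$ is small, we obtain
\begin{equation}\label{apriori}
\|\psi\|_{Z(J)}\leq\Lambda\quad\Longrightarrow\quad\|\psi\|_{X(J)}+\|\nabla\psi\|_{X(J)}\leq C(\Lambda).
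\end{equation}
Suppose that $\|\psi\|_{Z([t,T_+))}<\infty$. Then $G(\psi)$ and $\nabla G(\psi)$ belong to $Y([t,T_+))$, by \eqref{point} and \eqref{apriori}. By Duhamel's formula and the Strichartz estimates, $\psi$ has a limit in $H^1(\bbr^N)$ at $T_+$. The local theory then extends $\psi$ beyond $T_+$, which is absurd.

\vskip0.06in

{\bf Step 2.}\quad We rule out a sequence $t_n\uparrow T_+$ with $\|w_n\|_{Z(\bbr)}\leq L$.

By Step 1 there are intervals $J_n=[t_n,t_n']\subset[0,T_+)$ with
\begin{equation}\label{Lplus}
\|\psi\|_{Z(J_n)}=L+1.
\end{equation}
Clearly $|J_n|\to0$, and $\|\nabla\psi\|_{X(J_n)}$ is bounded by \eqref{apriori}. For every $\ve>0$ we have $|\psi|^{q-2}\leq\ve|\psi|^\beta+C_\ve$, so
\begin{equation*}
\|\nabla(|\psi|^{q-2}\psi)\|_{Y(J_n)}\leq C(L)\ve+CC_\ve|J_n|.
\end{equation*}
Hence the left side tends to zero. Let $\ell_n$ solve the linear problem
\begin{equation*}
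i\partial_t\ell_n+\Delta\ell_n=-\mu|\psi|^{q-2}\psi\quad\text{on }J_n,\qquad\ell_n(t_n)=u.
\end{equation*}
The function $u$ is fixed and $|J_n|\to0$. So the norms of $e^{it\Delta}u$ in $Z([0,|J_n|])$ and of $e^{it\Delta}\nabla u$ in $X([0,|J_n|])$ tend to zero. Applying \eqref{strich} to the Duhamel term, we conclude that
\begin{equation}\label{ell}
\|\ell_n\|_{Z(J_n)}+\|\nabla\ell_n\|_{X(J_n)}\to0,\qquad\|\nabla\ell_n\|_{L^\infty(J_n,L^2)}\lesssim1.
\end{equation}

The function $\tilde w_n=\psi-\ell_n$ satisfies $\tilde w_n(t_n)=w_n(t_n)$ and
\begin{equation*}
i\partial_t\tilde w_n+\Delta\tilde w_n+g(\tilde w_n)=g(\psi-\ell_n)-g(\psi)=:e_n.
\end{equation*}
With $\kappa=\min\{1,\beta\}$, the H\"older continuity of the derivative of $g$ gives
\begin{equation*}
|\nabla e_n|\lesssim(|\psi|+|\ell_n|)^\beta|\nabla\ell_n|+(|\psi|+|\ell_n|)^{\beta-\kappa}|\ell_n|^\kappa|\nabla\psi|.
\end{equation*}
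By H\"older's inequality as in \eqref{holder}, together with \eqref{ell}, we get $\|\nabla e_n\|_{X'(J_n)}\to0$. Lemma~\ref{known}$(c)$ yields $\|\tilde w_n-w_n\|_{Z(J_n)}\to0$. Therefore $\|\psi\|_{Z(J_n)}\leq L+o(1)$, which contradicts \eqref{Lplus}.
\end{proof}

\begin{proposition}\label{global}
Let $\psi_0\in\cW$, and let $\psi_0$ be radial if $N=3$. Then the solution of \eqref{nls} is global and stays in $\cW$.
\end{proposition}
\begin{proof}
By the conservation laws and \eqref{path}, $\psi(t)\in\cW$ throughout the lifespan. Suppose that $T_+<\infty$, and let $u$ be given by Proposition~\ref{typeII}. Choose $t_n\uparrow T_+$ such that $v_n=\psi(t_n)-u$ satisfies $K(v_n)\to k$ and $R(v_n)\to r$. Lemma~\ref{bubble}, with $c_0=\Psi_\mu(\psi_0)$, gives
\begin{equation*}
\lim_{n\to\infty}K(v_n)=k<S^{\frac N2},\qquad\lim_{n\to\infty}\Psi_0(v_n)=\frac k2-\frac r{2^*}<\frac1NS^{\frac N2}.
\end{equation*}
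If $\psi_0$ is radial, so is $v_n$. Thus Lemma~\ref{known}$(a)$ applies to $v_n$ for all large $n$ with one value of $\delta$. This contradicts Proposition~\ref{typeII}. Negative times are treated by time reversal.
\end{proof}

\subsection{Orbital stability}
We follow the scheme of Cazenave and Lions \cite{CL}. It requires the compactness of minimizing sequences.

\begin{lemma}\label{compact}
Every sequence $u_n\in\cW$ with $\Psi_\mu(u_n)\to m_\cW$ has a subsequence which, after translations, converges in $H^1(\bbr^N)$ to an element of $\cG_\cW$.
\end{lemma}
\begin{proof}
We pass to subsequences without comment. Suppose that $\zeta_n$ are paths in $\Sa$ with $\zeta_n(t_0)=u_n$, and that $\Psi_\mu\circ\zeta_n\to f$ uniformly near $t_0$. Since $f(t_0)=m_\cW<c$, \eqref{path} shows that $f\geq m_\cW$ near $t_0$. So $f$ has a local minimum at $t_0$. We use this twice.

First suppose that $Q(u_n)\to0$, $K(u_n)\to k$ and $R(u_n)\to r$. Taking $\zeta_n(s)=(u_n)_s$, we see that $\frac{s^2}2k-\frac{s^{2^*}}{2^*}r$ has a local minimum at $s=1$. This forces $k=r=0$, and so $m_\cW=0<c$. For large $n$ we then have $\Phi_{\mu,u_n}\leq\frac12K(u_n)<c$ on $(0,1]$, so $(u_n)_s\in\cW$ for all $s\in(0,1]$. But $\Phi_{\mu,u_n}(s)<0$ for small $s$, because $\alpha<2$. This contradicts $m_\cW=0$. Hence $Q(u_n)\not\to0$. By the lemma of Lions \cite[Lemma~I.1]{Li}, after translations $u_n\rightharpoonup u\neq0$.

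Let $v_n=u_n-u$ and $b=\|u\|_2^2$, and suppose that $b<a$. For small $|t|$, take
\begin{equation*}
\zeta_n(t)=\Pi\Big(\sqrt{1+(a-b)t}\;u+\sqrt{1-bt}\;v_n\Big).
\end{equation*}
The mass of the function in brackets tends to $a$. So by \eqref{split}, the limit $f$ is
\begin{equation*}
f(t)=\Psi_\mu\big(\sqrt{1+(a-b)t}\;u\big)+\frac{1-bt}2k-\frac{\mu(1-bt)^{\frac q2}}{q}l-\frac{(1-bt)^{\frac{2^*}2}}{2^*}r,
\end{equation*}
where $(k,l,r)$ is the limit of $(K(v_n),Q(v_n),R(v_n))$. The first term is strictly concave and the others are concave. So $f$ has no local minimum at $0$, a contradiction.

Hence $b=a$ and $u_n\to u$ in $L^2(\bbr^N)$. Lemma~\ref{bubble} gives $u\in\cW$ and $\frac kN\leq m_\cW-\Psi_\mu(u)\leq0$. Thus $u_n\to u$ in $H^1(\bbr^N)$ and $u\in\cG_\cW$.
\end{proof}

\begin{proposition}\label{stable}
For every $N\geq3$, the set $\cG_\cW$ is orbitally stable.
\end{proposition}
\begin{proof}
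Let $\ve>0$. By Lemma~\ref{compact} there is $\eta\in(0,c-m_\cW)$ with $4N\eta<\delta_0$ such that every element of $\cW$ of energy at most $m_\cW+\eta$ lies within distance $\frac\ve2$ of $\cG_\cW$. Let $\psi_0\in H^1(\bbr^N)$ lie within distance $\delta$ of $\cG_\cW$, and put $\theta=\sqrt a/\|\psi_0\|_2$.

The set $\cG_\cW$ is compact up to translations, and $\cW$ is open in $\Sa$. So for small $\delta$ we have $\theta\psi_0\in\cW$, $|\theta-1|\lesssim\delta$ and $\Psi_\mu(\psi_0)\leq m_\cW+C\delta$. As long as $\theta\psi(t)\in\cW$, the boundedness of $\cW$ gives
\begin{equation*}
\Psi_\mu(\theta\psi(t))\leq\Psi_\mu(\psi(t))+C|\theta-1|\leq m_\cW+C'\delta\leq m_\cW+\eta<c,
\end{equation*}
provided that $\delta$ is small. Since $\cW$ is open and closed in $\Sa^c$, it follows that $\theta\psi(t)\in\cW$ throughout the lifespan. Decreasing $\delta$, we may assume that $\theta\geq\frac12$ and that $\psi(t)$ stays within distance $\ve$ of $\cG_\cW$.

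Suppose that $T_+<\infty$, and let $u$ be given by Proposition~\ref{typeII}. Apply Lemma~\ref{bubble} to $\theta\psi(t_n)$ along a suitable sequence $t_n\uparrow T_+$. It gives
\begin{equation*}
\lim_{n\to\infty}K(\psi(t_n)-u)\leq\theta^{-2}N\eta<\delta_0.
\end{equation*}
Now Lemma~\ref{known}$(b)$ contradicts Proposition~\ref{typeII}. In the same way $T_-=\infty$.
\end{proof}

We recall the virial identity (cf. \cite[Section~6.5]{Caz} and \cite{TVZ}). If $|x|\psi_0\in L^2(\bbr^N)$, then $t\mapsto|x|\psi(t)$ is continuous in $L^2(\bbr^N)$, and $V(t)=\|x\psi(t)\|_2^2$ satisfies
\begin{equation}\label{virial}
V'=4\,\mathrm{Im}\int\bar\psi\,x\cdot\nabla\psi,\qquad V''=8P_\mu(\psi).
\end{equation}

\vskip0.06in

\noindent\textbf{Proof of Theorem~\ref{wells}:}\quad Part $(a)$ is Proposition~\ref{global}. The elements of $\cG_\cW$ are local minimizers of $\Psi_\mu$ on $\Sa$, so they solve \eqref{stat}. The rest of $(b)$ is contained in Lemma~\ref{compact} and Proposition~\ref{stable}.

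Let $\mathcal C$ be an unbounded component of $\Sa^c$. By Lemma~\ref{basic}$(a)$, it contains some $u\in\cB_\mu$. By Proposition~\ref{fiber}, $\Phi_{\mu,u}$ decreases to $-\infty$ on $[1,\infty)$, so $(u)_s\in\mathcal C$ for all $s\geq1$. As $\mathcal C$ is open in $\Sa$, it contains data $\psi_0\in C_c^\infty(\bbr^N)$ of arbitrarily negative energy. By Lemma~\ref{basic}$(b)$ we can choose $\psi_0$ so that $P_\mu(\psi(t))\leq-1$ throughout the lifespan. Since $V\geq0$, \eqref{virial} gives $T_\pm<\infty$.
\hfill$\Box$

\section{The blow-up of solutions of \eqref{nls} for $\mu<\bar\mu_a$}
From now on $0<\mu<\bar\mu_a$, and we write $m^-=m^-(a,\mu)$. By Proposition~\ref{thewell}, a path in $\Sa$ along which the energy is less than $m^-$ cannot meet $\Gamma_\mu$. So if it starts in $\cB_\mu$, it stays there.

\subsection{Blow-up below the mountain-pass level}

\begin{lemma}\label{negP}
If $u\in\cB_\mu$, then $P_\mu(u)\leq-\alpha\,(m^--\Psi_\mu(u))$.
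\end{lemma}
\begin{proof}
Let $t=t_\mu(u)\in[\sigma(u),1)$. Then $(u)_t\in\Gamma_\mu$, so $\Phi_{\mu,u}(t)\geq m^-$. As $h_u$ decreases on $[t,1]$, \eqref{der} gives $-\Phi_{\mu,u}'(s)\leq s^{\alpha-1}|P_\mu(u)|$ on this interval. Integrating, we get $m^--\Psi_\mu(u)\leq\alpha^{-1}|P_\mu(u)|$. Since $P_\mu(u)<0$, this is the claim.
\end{proof}

\begin{proposition}\label{blow}
Let $\psi_0\in\cB_\mu$ and $\Psi_\mu(\psi_0)<m^-$. If $|x|\psi_0\in L^2(\bbr^N)$ or $\psi_0$ is radial, then $T_\pm<\infty$.
\end{proposition}
\begin{proof}
The solution stays in $\cB_\mu$. Taking a convex combination of the bounds in Lemma~\ref{negP} and Lemma~\ref{basic}$(b)$, we find $\delta>0$ such that
\begin{equation}\label{PK}
P_\mu(\psi(t))\leq-\delta\big(1+K(\psi(t))\big)
\end{equation}
throughout the lifespan. If $|x|\psi_0\in L^2(\bbr^N)$, the conclusion follows from \eqref{virial}.

For radial data we localize as Ogawa and Tsutsumi do in \cite{OT}. Let $\chi\geq0$ be smooth, with $\chi(r)=r^2$ on $[0,1]$, $\chi''\leq2$, and $\chi$ constant for large $r$. Put $\varphi_\rho(x)=\rho^2\chi(|x|/\rho)$ and $V_\rho=\int\varphi_\rho|\psi|^2$. The localized virial identity gives
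\begin{align*}
V_\rho''&=4\int\chi''\Big(\frac{|x|}\rho\Big)|\nabla\psi|^2-\int\Delta^2\varphi_\rho|\psi|^2-\frac4N\int\Delta\varphi_\rho\big(\mu\gamma_q|\psi|^q+|\psi|^{2^*}\big)\\
&\leq8P_\mu(\psi)+C\rho^{-2}+C\int_{|x|>\rho}\big(|\psi|^q+|\psi|^{2^*}\big).
\end{align*}
Strauss's inequality \cite{St} states that $|\psi(x)|^2\lesssim|x|^{1-N}\|\psi\|_2\|\nabla\psi\|_2$. For $2<p\leq6$ it yields
\begin{equation*}
\int_{|x|>\rho}|\psi|^p\lesssim\rho^{-\frac{(N-1)(p-2)}2}K(\psi)^{\frac{p-2}4}\leq\rho^{-\frac{(N-1)(p-2)}2}\big(1+K(\psi)\big).
\end{equation*}
This applies to $p=q$ and to $p=2^*$. By \eqref{PK}, $V_\rho''\leq-4\delta$ for $\rho$ large. Since $V_\rho\geq0$, the lifespan is bounded.
\end{proof}

\subsection{Blow-up above the mountain-pass level}

\begin{lemma}\label{chirp}
Let $w_0\in\cB_\mu\cap C_c^\infty(\bbr^N)$ be real valued with $\Psi_\mu(w_0)<m^-$, and let $\nu>0$. Then the solution of \eqref{nls} with $\psi_0=e^{-i\nu|x|^2}w_0$ has $T_+<\infty$.
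\end{lemma}
\begin{proof}
Let $z=\sqrt V$, and define
\begin{equation*}
w(t)=\exp\Big(-\frac{iV'(t)}{8V(t)}|x|^2\Big)\psi(t).
\end{equation*}
This is a continuous path in $\Sa$. By \eqref{virial}, $V'(0)=-8\nu V(0)$, so $w(0)=w_0$ and $z'(0)<0$. Expanding the gradient and using \eqref{virial} again, we find $K(w)=K(\psi)-\frac14(z')^2$. Therefore
\begin{equation*}
\Psi_\mu(w)=\Psi_\mu(\psi_0)-\frac18(z')^2,\qquad zz''=\frac12V''-(z')^2=4P_\mu(w).
\end{equation*}
As long as $w(t)\in\cB_\mu$, we have $z''<0$. Hence $z'(t)\leq z'(0)<0$ and $\Psi_\mu(w(t))\leq\Psi_\mu(w_0)<m^-$. So $w(t)$ never reaches $\Gamma_\mu$, and it stays in $\cB_\mu$ on $[0,T_+)$. It follows that $0<z(t)\leq z(0)+z'(0)t$ on $[0,T_+)$, which forces $T_+<\infty$.
\end{proof}

\begin{proposition}\label{sharp}
For every $c>m^-$ there is a radial $\psi_0\in\cA_\mu\cap C_c^\infty(\bbr^N)$ with $\Psi_\mu(\psi_0)<c$ and $T_+<\infty$.
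\end{proposition}
\begin{proof}
Let $u_n$ and $\Phi_\infty$ be as in \eqref{limfiber}. Choose $s>1$ so close to $1$ that $\Phi_\infty(s)-\frac s2\Phi_\infty'(s)<c$. For large $n$, the function $w_0=(u_n)_s$ satisfies
\begin{equation}\label{three}
w_0\in\cB_\mu,\qquad\Psi_\mu(w_0)<m^-,\qquad\Psi_\mu(w_0)-\frac12P_\mu(w_0)<c.
\end{equation}
The last expression does not involve $K(w_0)$. The first two conditions persist when $K$ decreases with $Q$ and $R$ fixed. So \eqref{three} is preserved by Schwarz symmetrization of $|w_0|$. The conditions are also open, so we may assume that $w_0\in C_c^\infty(\bbr^N)$ is real and radial.

For $\psi_0=e^{-i\nu|x|^2}w_0$ we have $K(\psi_0)=K(w_0)+4\nu^2\|xw_0\|_2^2$, while $Q$ and $R$ are unchanged. As $P_\mu(w_0)<0$, we can choose $\nu>0$ so that $P_\mu(\psi_0)$ is positive and as small as we wish. Then $\psi_0\in\cA_\mu$ and
\begin{equation*}
\Psi_\mu(\psi_0)=\Psi_\mu(w_0)-\frac12P_\mu(w_0)+\frac12P_\mu(\psi_0)<c.
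\end{equation*}
Lemma~\ref{chirp} gives $T_+<\infty$.
\end{proof}

It remains to collect the results.

\vskip0.06in

\noindent\textbf{Proof of Theorem~\ref{main}:}\quad Let $\bar\mu_a$ be given by Proposition~\ref{gapbar}. By Proposition~\ref{thewell}, $t_\mu\neq1$ below the level $m^-$, and $\cW_\mu$ is a potential well. So $(a)$ follows from Proposition~\ref{global}. Parts $(b)$ and $(c)$ are Propositions~\ref{blow} and \ref{sharp}.

By Theorem~\ref{wells}$(b)$, the set $\cG_{\cW_\mu}$ is nonempty and consists of solutions of \eqref{stat}. Hence it is contained in $\cP_{a,\mu}\cap\cA_\mu=\cP^+_{a,\mu}$, and
\begin{equation*}
m^+(a,\mu)=\inf_{\cA_\mu}\Psi_\mu=m_{\cW_\mu}<m^-.
\end{equation*}
Every solution of \eqref{stat} lies in $\cP_{a,\mu}\subset\cA_\mu\cup\Gamma_\mu$, and $\Psi_\mu\geq m^-$ on $\Gamma_\mu$. Thus $\cG_{\cW_\mu}$ is exactly the set of ground states, and the first half of $(d)$ follows from Theorem~\ref{wells}$(b)$.

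Finally, let $u\in\cP^-_{a,\mu}$ with $\Psi_\mu(u)=m^-$. For every $s>1$, the function $(u)_s$ belongs to the open set $\cB_\mu\cap\Sa^{m^-}$. Compactly supported functions are dense in this set, and they blow up in finite time by Proposition~\ref{blow}. Letting $s\downarrow1$ proves the second half of $(d)$.
\hfill$\Box$

\end{document}
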